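\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\title{A bilinear proof of the square root bound for the exceptional sets
for sums and differences of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that no Dirichlet $L$-function vanishes in $\Re s>\Theta$, where
$\Theta<11/12$ is fixed. Li and Liu proved that a smoothed exponential sum
over the primes up to $X$ then has fourth moment
$O(X^{5/2}(\log X)^{100})$ on the minor arcs. They deduced that at most
$O(x^{1/2}(\log x)^{100})$ even integers up to $x$ fail to be sums, or
differences, of two primes. We give a short proof of both results, with
$5$ in place of $100$. It rests on Vaughan's identity and an elementary
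inequality for bilinear sums, which is proved by counting rational
approximations.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020).}
Primary 11P32; Secondary 11L20, 11M26, 11P55.

\noindent\textbf{Keywords.}
Goldbach's problem, exceptional sets, quasi Riemann Hypothesis, bilinear
sums, fourth moments.

\section{Introduction}

Goldbach's binary problem is to write each even integer $n\geq4$ as a sum
of two primes. Its companion is to write each positive even integer as a
difference of two primes. Progress on the two problems can be measured by
\begin{align*}
 E_+(x)&=\#\{4\leq n\leq x: n\text{ is even and not a sum of two primes}\},\\
 E_-(x)&=\#\{2\leq n\leq x: n\text{ is even and not a difference of two primes}\}.
\end{align*}

That $E_+(x)=o(x)$ was shown in 1937--1938 by van der Corput~\cite{Corput},
Chudakov~\cite{Chudakov} and Estermann~\cite{Estermann}. Montgomery and
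Vaughan~\cite{MV} saved a fixed power of $x$ in 1975. The exponent was
brought down to $0.72$ by Pintz~\cite{Pintz} in 2018 and to $7/10$ by
Zhao~\cite{Zhao} in 2026.

Better exponents follow from a half plane free of zeros. For fixed
$1/2\leq\Theta<1$, we use the quasi Riemann Hypothesis in the form
\[
 (Q_\Theta)\qquad L(s,\chi)\ne0\quad\text{for }\Re s>\Theta
 \text{ and all primitive Dirichlet characters }\chi.
\]
The case $\Theta=1/2$ is the Generalized Riemann Hypothesis (GRH). From it
Hardy and Littlewood~\cite{HL} derived $E_+(x)\ll x^{1/2+\varepsilon}$ in
1924, and Goldston~\cite{Goldston} replaced $x^\varepsilon$ by a power of
$\log x$ in 1992. In 2026 Pintz and Alth\"ofer~\cite{PA} obtained the
exponent $7/12+\varepsilon$ for every $\Theta<1$, by means of the pointwise
bound of Maynard, Pandey and Radziwi\l\l~\cite{MPR}. Li and Liu~\cite{LL}
then reached $E_\pm(x)\ll x^{1/2}(\log x)^{100}$ for $\Theta<11/12$ through
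a fourth moment estimate, which has since been applied to polynomial values
by Alth\"ofer, Chen, Perelli and Pintz~\cite{ACPP}. A proof of $(Q_{7/8})$
appears in a preprint of OpenAI~\cite{OAI}, and proofs of GRH have been
announced; see \cite[Section~6.2]{Guo}. Our argument depends on none of
these results.

The purpose of this paper is to reprove the two theorems of Li and Liu by a
simpler method. Let $X\geq2$, $L=\log X$ and $e(t)=e^{2\pi it}$. For a
fixed real function $w\in C_c^\infty((0,1))$, put
\[
 S_w(\alpha)=\sum_p(\log p)w(p/X)e(p\alpha),\qquad
 S(\alpha)=\sum_n\Lambda(n)w(n/X)e(n\alpha).
\]
Let $\mathfrak M(P)\subset\mathbb R/\mathbb Z$ be the union of the arcs
$|\alpha-a/q|\leq P/(qX)$ with $q\leq P$ and $(a,q)=1$, and let
$\mathfrak m(P)$ be its complement.

\begin{theorem}\label{thm:moment}
Let $1/2\leq\Theta<11/12$ and $\max(1/4,\Theta-1/2)<\kappa<1/2$.
If $(Q_\Theta)$ holds, then
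\[
 \int_{\mathfrak m(X^\kappa)}|S_w(\alpha)|^4\,d\alpha
 \ll_{w,\Theta,\kappa}X^{5/2}(\log X)^5.
\]
\end{theorem}

\begin{theorem}\label{thm:exceptional}
Let $1/2\leq\Theta<11/12$. If $(Q_\Theta)$ holds, then for $x\geq2$
\[
 E_+(x)\ll_\Theta x^{1/2}(\log x)^5
 \qquad\text{and}\qquad
 E_-(x)\ll_\Theta x^{1/2}(\log x)^5.
\]
\end{theorem}

These contain Theorems~1 and~2 of \cite{LL}. There the power of the
logarithm is $100$, the weight belongs to a Gevrey class, and $\kappa$ is a
suitable number in $(4/9,9/20)$. Every $\kappa$ in that interval is allowed
here.

Li and Liu expand $S$ in characters, factor it by Heath-Brown's identity,
and bound the additive energy of sets on which products of up to eight
Dirichlet polynomials are large. This builds on Guth and Maynard~\cite{GM}
and on Chen, Gupta and Li~\cite{CGL}; see also Shen and
Xu~\cite[Section~4.23]{SX} for a related fourth moment. We work on the
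circle instead, and need no estimates for large values, energy or moments
of Dirichlet polynomials beyond a classical density theorem.

We apply Vaughan's identity with both parameters equal to $X^{3/8}$. The
linear sums are then $O(X^{3/4}L^2)$ on the minor arcs, and the bilinear
sums have lengths $M\leq N\ll X^{5/8}$ with $MN\asymp X$. Positivity
removes their coefficients and leaves the sets
$\{\alpha:\|n\alpha\|<1/(2M)\}$ with $n\leq2N$. Two such sets overlap no
more than independent events would, up to a constant, except near fractions
that they have in common. This leads to a contribution $N^4\ll X^{5/2}$ to
the fourth moment. The common fractions leave one further term, a mean
square of $S$ near the rationals whose denominators divide a single
integer. On the minor arcs, $(Q_\Theta)$ is needed only for this term.

Section~\ref{sec:density} proves one mean square estimate, which serves
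both for that term and for the major arcs in Section~\ref{sec:major}. These
two sections are standard. They follow the plan of
\cite[Proposition~4.1]{LL}, but all proofs are included. The new estimate
is in Section~\ref{sec:bilinear}. It is applied to the primes in
Section~\ref{sec:vaughan}, and the theorems are deduced in
Section~\ref{sec:proofs}.

Throughout, $X$ is large, and implied constants may depend on
$w,\Theta,\kappa$ and on the arbitrary positive numbers $\varepsilon,\eta$.
We identify $\mathbb R/\mathbb Z$ with $[0,1)$, and integrals with no
stated range are over this interval. We write $\|t\|$ for the distance from
$t$ to $\mathbb Z$, and $t_+=\max(t,0)$. A star restricts a sum to
primitive characters or to reduced residues. Chebyshev's estimates and
Parseval's identity give
\begin{equation}\label{eq:basic}
 S_w(\alpha)-S(\alpha)\ll X^{1/2},\qquad
 \int|S|^2+\int|S_w|^2\ll XL.
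\end{equation}

\section{The density of zeros and a mean square near rational points}
\label{sec:density}

Let $\mathcal N(\sigma,T,\chi)$ count the zeros $\rho=\beta+i\gamma$ of
$L(s,\chi)$ with $\beta\geq\sigma$ and $|\gamma|\leq T$. Zeros are always
taken with multiplicity. Huxley's density theorem~\cite{Huxley} states
that, uniformly for $1/2\leq\sigma\leq1$ and $r,R,T\geq1$,
\begin{align}
 \sum_{\chi\bmod r}\mathcal N(\sigma,T,\chi)
 &\ll(rT)^{12(1-\sigma)/5+\varepsilon},\label{eq:huxley-one}\\
 \sum_{r\leq R}\ \sideset{}{^*}\sum_{\chi\bmod r}\mathcal N(\sigma,T,\chi)
 &\ll(R^2T)^{12(1-\sigma)/5+\varepsilon}.\label{eq:huxley-all}
\end{align}
We also use the explicit formula and the following facts from
\cite[Chapters~3 and~5]{IK}. For a primitive character modulo $r$, the
nontrivial zeros are symmetric under $\rho\mapsto1-\overline\rho$, and
$O(\log(r(|t|+2)))$ of them satisfy $|\gamma-t|\leq1$. The Gauss sum of a
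character $\chi\bmod q$ of conductor $r$ satisfies $|\tau(\chi)|^2\leq r$,
and it equals $\mu(q)$ when $r=1$.

Put
\[
 W(\xi,s)=\int_0^\infty w(u/X)e(\xi u)u^{s-1}\,du,\qquad W(\xi)=W(\xi,1).
\]
Integration by parts gives
\begin{equation}\label{eq:W}
 W(\xi)\ll\frac X{1+X|\xi|}.
\end{equation}
For $q\leq B$, define
\[
 D(q,B)=\sideset{}{^*}\sum_{a\bmod q}\int_{|\xi|\leq B/(qX)}
 \Bigl|S\Bigl(\frac aq+\xi\Bigr)-\frac{\mu(q)}{\varphi(q)}W(\xi)\Bigr|^2d\xi.
\]

\begin{lemma}\label{lem:mean}
Suppose that $(Q_\Theta)$ holds, where $1/2\leq\Theta<1$. Then
\begin{align}
 D(q,B)&\ll X^{2\Theta-1+\varepsilon}B^{12(1-\Theta)/5}
 &&(q\leq B\leq X^{1/2}),\label{eq:mean-one}\\
 \sum_{q\leq B}D(q,B)&\ll X^{2\Theta-1+\varepsilon}B^{24(1-\Theta)/5}
 &&(1\leq B\leq X^{5/12}).\label{eq:mean-all}
\end{align}
\end{lemma}

\begin{proof}
Fix $0<\eta<1$. Let $\chi$ be primitive modulo $r\leq B$, and let
$|\xi|\leq B/(rX)$. The explicit formula reads
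\[
 \sum_n\Lambda(n)\chi(n)w(n/X)e(n\xi)
 =\mathbf1_{r=1}W(\xi)-\sum_\rho W(\xi,\rho)+O(1),
\]
where $\rho$ runs over the nontrivial zeros. The error comes from the
trivial zeros, which are simple and lie at nonpositive integers.
Integrating by parts $j$ times gives
$W(\xi,\rho)\ll_jX(B/(r|\gamma|))^j$. With $j$ large in terms of $\eta$,
this shows that the zeros with $|\gamma|>X^\eta B/r$ contribute $O(1)$.

Let $\mathcal Z_\chi$ consist of the remaining zeros, and put
$Z_\chi(\xi)=\sum_{\rho\in\mathcal Z_\chi}W(\xi,\rho)$ for all real $\xi$.
By Plancherel's theorem and two integrations by parts,
\begin{align}
 \int_{\mathbb R}|Z_\chi(\xi)|^2\,d\xi
 &=\sum_{\rho,\rho'\in\mathcal Z_\chi}
   \int_0^\infty w(u/X)^2u^{\rho+\overline{\rho'}-2}\,du\notag\\
 &\ll\sum_{\rho,\rho'\in\mathcal Z_\chi}
   \frac{X^{\beta+\beta'-1}}{(1+|\gamma-\gamma'|)^2}
 \ll L\sum_{\rho\in\mathcal Z_\chi}X^{2\beta-1}.\label{eq:plancherel}
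\end{align}
The last step uses $2X^{\beta+\beta'}\leq X^{2\beta}+X^{2\beta'}$ and the
count of zeros in unit intervals.

Now let $q\leq B$, $(a,q)=1$ and $|\xi|\leq B/(qX)$. Expand $e(an/q)$ in
characters $\chi\bmod q$, and replace each $\chi$ by the primitive
character $\chi^*$ inducing it. The integers $n\leq X$ with $(n,q)>1$ have
total von Mangoldt weight $O(L^2)$. Hence
\[
 S\Bigl(\frac aq+\xi\Bigr)-\frac{\mu(q)}{\varphi(q)}W(\xi)
 =-\frac1{\varphi(q)}\sum_{\chi\bmod q}\tau(\overline\chi)\chi(a)Z_{\chi^*}(\xi)
 +O(q^{1/2}L^2).
\]
Orthogonality in $a$, together with \eqref{eq:plancherel},
$q/\varphi(q)\ll L$ and $qB\leq X$, gives
\begin{equation}\label{eq:D-z}
 D(q,B)\ll L^4+L^2\sum_{r\mid q}\frac rq\,z(r),\qquad
 z(r)=\sideset{}{^*}\sum_{\chi\bmod r}\ \sum_{\rho\in\mathcal Z_\chi}X^{2\beta-1}.
\end{equation}

By symmetry, the zeros with $\beta<1/2$ contribute no more to $z(r)$ than
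the others. Divide $[1/2,\Theta]$ into $O(L)$ intervals of length at most
$1/L$. Apply \eqref{eq:huxley-one} to a single $r$, and apply
\eqref{eq:huxley-all} with $T=X^\eta B/R$ to each dyadic range
$R\leq r<2R$. This yields
\begin{align*}
 z(r)&\ll X^{5\eta}\max_{1/2\leq\sigma\leq\Theta}X^{2\sigma-1}B^{12(1-\sigma)/5},\\
 \sum_{r\leq B}z(r)&\ll X^{5\eta}\max_{1/2\leq\sigma\leq\Theta}
 X^{2\sigma-1}B^{24(1-\sigma)/5}.
\end{align*}
In the respective ranges of $B$, both maxima occur at $\sigma=\Theta$. Both
are at least $B$, as $\sigma=1/2$ shows, so the term $L^4$ in
\eqref{eq:D-z} is harmless even after summation over $q$. Finally, the
weights $r/q$ with $r\mid q\leq B$ have sum $O(L)$ when either $q$ or $r$
is fixed. The lemma follows on taking $\eta$ small.
\end{proof}

\section{Major arcs for sums and differences}
\label{sec:major}

\begin{proposition}\label{prop:major}
Suppose that $(Q_\Theta)$ holds with $\Theta<1$, and let $P=X^\kappa$ with
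$0<\kappa<5/12$. Suppose also that $w\geq0$ and that $w=1$ on $[1/8,7/8]$.
For large $X$ and every even $n\in[X/3,2X/3]$, each of
\[
 \int_{\mathfrak M(P)}S_w(\alpha)^2e(-n\alpha)\,d\alpha,\qquad
 \int_{\mathfrak M(P)}|S_w(\alpha)|^2e(-n\alpha)\,d\alpha
\]
has absolute value at least $X/13$.
\end{proposition}

\begin{proof}
The major arcs are disjoint and have total measure $O(P^2/X)$. Define $V$
on them by $V(a/q+\xi)=\mu(q)W(\xi)/\varphi(q)$. By \eqref{eq:basic} and
\eqref{eq:mean-all},
\[
 \int_{\mathfrak M(P)}|S_w-V|^2
 \ll P^2+X^{1+\varepsilon}(P^{12/5}/X)^{2(1-\Theta)}\ll X^{1-c}
\]
for some $c>0$. Since $\int|S_w|^2\ll XL$, Cauchy's inequality allows us to
replace $S_w$ by $V$ in both integrals, with error $o(X)$. They become
\[
 \sum_{q\leq P}\frac{\mu(q)^2c_q(n)}{\varphi(q)^2}
 \int_{|\xi|\leq P/(qX)}W_\pm(\xi)e(-n\xi)\,d\xi,
\]
where $W_+=W^2$, $W_-=|W|^2$, and $c_q(n)$ is Ramanujan's sum. Taken over
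all of $\mathbb R$, the inner integrals equal
\[
 J_+=\int_{\mathbb R}w\Bigl(\frac uX\Bigr)w\Bigl(\frac{n-u}X\Bigr)du,\qquad
 J_-=\int_{\mathbb R}w\Bigl(\frac uX\Bigr)w\Bigl(\frac{n+u}X\Bigr)du.
\]
These are $O(X)$, and the added tails are $O(qX/P)$ by \eqref{eq:W}. As
$|c_q(n)|\leq(q,n)$, the cost of completing the integrals and then the sum
over $q$ is
\[
 \ll X\sum_{q\geq1}\frac{(q,n)}{\varphi(q)^2}\min\Bigl(1,\frac qP\Bigr)
 \ll\frac X{P^{1/2}}\sum_{q\geq1}\frac{(q,n)}{q^{4/3}}
 \ll\frac X{P^{1/2}}\sum_{d\mid n}1=o(X).
\]
The two integrals are therefore $\mathfrak S(n)J_\pm+o(X)$. For even $n$,
\[
 \mathfrak S(n)=\prod_p\Bigl(1+\frac{c_p(n)}{(p-1)^2}\Bigr)
 \geq2\prod_{p>2}\Bigl(1-\frac1{(p-1)^2}\Bigr)>1.
\]
Moreover $J_+\geq n-X/4\geq X/12$ and $J_-\geq3X/4-n\geq X/12$.
\end{proof}

\section{An estimate for bilinear sums with a nonnegative weight}
\label{sec:bilinear}

This section and the next are unconditional. For $\alpha\in[0,1)$, let
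$q=q(\alpha)$ be the least positive integer with $\|q\alpha\|\leq X^{-1/2}$,
and let $a=a(\alpha)$ be the integer nearest to $q\alpha$. Then $(a,q)=1$,
and $q\leq X^{1/2}$ by Dirichlet's theorem. Define the height
\[
 H(\alpha)=\max(q,\,X|q\alpha-a|).
\]
Thus $1\leq H(\alpha)\leq X^{1/2}$ everywhere, and $H(\alpha)>P$ on
$\mathfrak m(P)$. Throughout the section, $M$ and $N$ are real numbers with
\[
 1\leq M\leq N,\qquad MN=2X.
\]

\subsection{Counting rational approximations}

For integers $1\leq n\leq2N$, put
\[
 A_n=\{\alpha\in[0,1):\|n\alpha\|<1/(2M)\}.
\]
For $\alpha\in A_n$, let $k_n(\alpha)$ be the integer nearest to $n\alpha$.
Let $A_n'$ be the part of $A_n$ on which
$k_n(\alpha)/n=a(\alpha)/q(\alpha)$, and let $A_n''=A_n\setminus A_n'$.

\begin{lemma}\label{lem:count}
Fix $\alpha\in[0,1)$.
\begin{enumerate}
\item[\textup{(i)}] At most $3N/H(\alpha)$ integers $n\leq2N$ have
$\alpha\in A_n'$.
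\item[\textup{(ii)}] At most $30N/M$ integers $n\leq2N$ have
$\alpha\in A_n''$.
\item[\textup{(iii)}] At most $5X^{1/2}/M$ of the integers in
\textup{(ii)} give any one value of $k_n(\alpha)/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a,q,H,k_n$ for the values at $\alpha$. To each $n\leq2N$ with
$\alpha\in A_n$, attach the integer
\[
 h=qk_n-an=n(q\alpha-a)-q(n\alpha-k_n).
\]
It satisfies $|h|\leq2NH/X+H/(2M)\leq5H/M$, and it vanishes exactly when
$\alpha\in A_n'$.

Two pairs $(n,k_n)$ with the same $h$ differ by $(jq,ja)$ for an integer
$j$. Here $|j|q\leq2N$ and $|j|\,|q\alpha-a|<1/M$, so $|j|\leq2N/H$. Each
value of $h$ thus occurs at most $1+2N/H\leq3N/H$ times. The value $h=0$
gives (i), and the at most $10H/M$ nonzero values give (ii).

For (iii), let $b/r\ne a/q$ be in lowest terms. If $k_n/n=b/r$, then $n=jr$
and $k_n=jb$ with $1\leq j\leq j|qb-ar|=|h|\leq5X^{1/2}/M$.
\end{proof}

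The next lemma is a form of the overlap estimate of Duffin and
Schaeffer~\cite{DS}.

\begin{lemma}\label{lem:overlap}
For any $n_1,n_2\leq2N$, the set of $\alpha\in A_{n_1}\cap A_{n_2}$ with
$k_{n_1}(\alpha)/n_1\ne k_{n_2}(\alpha)/n_2$ has measure at most $2/M^2$.
\end{lemma}

\begin{proof}
Suppose that $n_1\leq n_2$, and write $d=(n_1,n_2)$ and
$k_i=k_{n_i}(\alpha)$. The integer
\[
 \ell=k_1n_2-k_2n_1=n_1(n_2\alpha-k_2)-n_2(n_1\alpha-k_1)
\]
is a nonzero multiple of $d$ with $|\ell|<n_2/M$. It therefore takes at
most $2n_2/(dM)$ values. Each value allows $d$ residue classes for $k_2$
modulo $n_2$, and each class confines $\alpha$ to an arc of length
$1/(Mn_2)$. The product of these three numbers is $2/M^2$.
\end{proof}

\subsection{The weighted inequality}

For a bounded measurable function $F\geq0$ on $[0,1)$, put
\[
 \Delta(F)=\max_{1\leq n\leq4X}\int_{q(\alpha)\mid n}
 \frac{F(\alpha)^2}{H(\alpha)}\,d\alpha.
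\]
The following proof starts with duality, as in the method of Hal\'asz and
Montgomery, and with the majorant principle; see
\cite[Chapter~7]{Montgomery}. Heath-Brown~\cite{HB} uses the majorant
principle in a similar way for Dirichlet polynomials.

\begin{proposition}\label{prop:bilinear}
Let $T(\alpha)=\sum_{m\leq M}\sum_{n\leq N}b_mb_n'e(mn\alpha)$, where
$|b_m|,|b_n'|\leq1$. Let $F\geq0$ be bounded and measurable, and put
$I=\int F^4$. Then, with an absolute implied constant,
\[
 \int F^3|T|\ll X^{3/4}\int F^3+NI^{3/4}+X\bigl(\Delta(F)I\bigr)^{1/2}.
\]
\end{proposition}

\begin{proof}
We first remove the coefficients. Choose a measurable $f$ with $|f|=F^3$
and $fT=F^3|T|$. The Fej\'er kernel
\[
 \Phi(\theta)=\sum_{n\in\mathbb Z}\Bigl(1-\frac{|n|}{2N}\Bigr)_+e(n\theta)
\]
is nonnegative for every real $N>0$, by Poisson summation. Cauchy's
inequality in $n$ gives
\begin{align*}
 \Bigl(\int F^3|T|\Bigr)^2
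 &\leq2N\sum_{n\in\mathbb Z}\Bigl(1-\frac{|n|}{2N}\Bigr)_+
   \Bigl|\sum_{m\leq M}b_m\int f(\alpha)e(mn\alpha)\,d\alpha\Bigr|^2\\
 &=2N\sum_{m,m'\leq M}b_m\overline{b_{m'}}
   \iint f(\alpha)\overline{f(\alpha')}\,\Phi(m\alpha-m'\alpha')\,d\alpha\,d\alpha'.
\end{align*}
Let $g(y)=(\sin(\pi y/2)/y)^2$. This function is nonnegative, it is at
least $1$ on $[0,1]$, and its Fourier transform is $\pi^2(1/2-|t|)_+$.
Poisson summation gives
\[
 0\leq\sum_{m\in\mathbb Z}g(m/M)e(m\theta)\ll M\,\mathbf1_{\|\theta\|<1/(2M)}.
\]
Since $\Phi\geq0$, the double sum above can only increase when $f$ is
replaced by $F^3$ and $b_m$ by $g(m/M)$, with $m,m'$ now running over
$\mathbb Z$. Make these replacements and write the result again as a sum of
squares over $n$. Separating the term $n=0$, we obtain
\begin{equation}\label{eq:majorant}
 \Bigl(\int F^3|T|\Bigr)^2
 \ll NM^2\Bigl\{\Bigl(\int F^3\Bigr)^2+\Sigma'+\Sigma''\Bigr\},
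\end{equation}
where
\[
 \Sigma'=\sum_{1\leq n\leq2N}\Bigl(\int_{A_n'}F^3\Bigr)^2,\qquad
 \Sigma''=\sum_{1\leq n\leq2N}\Bigl(\int_{A_n''}F^3\Bigr)^2.
\]

On $A_n'$ we have $q(\alpha)\mid n$, and $n\leq2N\leq4X$. Cauchy's
inequality and Lemma~\ref{lem:count}(i) therefore give
\begin{equation}\label{eq:sigma-one}
 \Sigma'\leq\sum_{n\leq2N}\Bigl(\int_{A_n'}\frac{F^2}H\Bigr)
 \Bigl(\int_{A_n'}F^4H\Bigr)\leq3N\Delta(F)I.
\end{equation}

To estimate $\Sigma''$, put
\[
 \nu(\alpha,\alpha')=\#\{n\leq2N:\alpha,\alpha'\in A_n''\},\qquad
 Y=5X^{1/2}/M,\qquad G=(\nu-Y)_+.
\]
Consider the $\nu^2$ ordered pairs $(n_1,n_2)$ of integers counted by
$\nu(\alpha,\alpha')$. By Lemma~\ref{lem:count}(iii) at $\alpha'$, at most
$Y\nu$ of them have $k_{n_1}(\alpha')/n_1=k_{n_2}(\alpha')/n_2$. So at
least $G(\alpha,\alpha')^2$ of them give two distinct fractions at
$\alpha'$. When $\alpha$ is fixed, Lemma~\ref{lem:count}(ii) leaves at most
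$(30N/M)^2$ possible pairs. By Lemma~\ref{lem:overlap}, each pair gives
distinct fractions only on a set of $\alpha'$ of measure at most $2/M^2$.
Hence
\[
 \int G(\alpha,\alpha')^2\,d\alpha'\ll N^2/M^4\qquad\text{for every }\alpha.
\]
Now use Cauchy's inequality, the bound
$2F(\alpha)^2F(\alpha')^2\leq F(\alpha)^4+F(\alpha')^4$, and the symmetry
of $G$. They give
\begin{align*}
 \iint F(\alpha)^3F(\alpha')^3G\,d\alpha\,d\alpha'
 &\leq I\Bigl(\iint F(\alpha)^2F(\alpha')^2G^2\,d\alpha\,d\alpha'\Bigr)^{1/2}\\
 &\leq I\Bigl(\iint F(\alpha)^4G^2\,d\alpha\,d\alpha'\Bigr)^{1/2}
 \ll\frac N{M^2}I^{3/2}.
\end{align*}
As $\nu\leq Y+G$, it follows that
\begin{equation}\label{eq:sigma-two}
 \Sigma''=\iint F(\alpha)^3F(\alpha')^3\nu(\alpha,\alpha')\,d\alpha\,d\alpha'
 \ll\frac{X^{1/2}}M\Bigl(\int F^3\Bigr)^2+\frac N{M^2}I^{3/2}.
\end{equation}
Insert \eqref{eq:sigma-one} and \eqref{eq:sigma-two} in
\eqref{eq:majorant}. Since $MN=2X$ and $M\ll X^{1/2}$, we get
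\[
 \Bigl(\int F^3|T|\Bigr)^2
 \ll X^{3/2}\Bigl(\int F^3\Bigr)^2+N^2I^{3/2}+X^2\Delta(F)I.\qedhere
\]
\end{proof}

\section{Vaughan's identity and the circle integral}
\label{sec:vaughan}

We now take the weight to be the prime sum itself. For the linear sums we
need the familiar estimate \cite[Lemma~2.2]{VaughanBook}: if $(b,r)=1$,
$|\alpha-b/r|\leq r^{-2}$ and $1\leq Z\leq X$, then
\begin{equation}\label{eq:linear}
 \sum_{d\leq Z}\min\Bigl(\frac Xd,\frac1{\|d\alpha\|}\Bigr)
 \ll\Bigl(\frac Xr+Z+r\Bigr)\log(2Zr).
\end{equation}

\begin{proposition}\label{prop:fourth}
Let $P\geq X^{1/4}$ and $F=|S|\mathbf1_{\mathfrak m(P)}$. Then
\[
 \int_{\mathfrak m(P)}|S|^4\ll X^{5/2}L^5+X^2L^4\Delta(F).
\]
\end{proposition}

\begin{proof}
Put $U=X^{3/8}$. With $*$ denoting Dirichlet convolution and subscripts
denoting restrictions of the argument, Vaughan's identity~\cite{Vaughan} is
\[
 \Lambda=\Lambda_{\leq U}
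 +\bigl(\mu_{\leq U}*\log-\mu_{\leq U}*\Lambda_{\leq U}*1\bigr)
 +\mu_{>U}*\lambda,\qquad\lambda=\Lambda_{>U}*1.
\]
The first term vanishes on the support of $w(n/X)$. Let $S_1$ and $S_2$ be
the contributions to $S$ of the bracket and of the last term.

Let $\alpha\in\mathfrak m(P)$. Dirichlet's theorem gives a reduced fraction
$b/r$ with $r\leq X^{3/4}$ and $|\alpha-b/r|\leq1/(rX^{3/4})\leq P/(rX)$.
Necessarily $r>P\geq X^{1/4}$. The function $\mu_{\leq U}*\Lambda_{\leq U}$
is supported on $[1,U^2]$ and is bounded by $L$. Partial summation and
\eqref{eq:linear} therefore give
\begin{equation}\label{eq:S1}
 S_1(\alpha)\ll L\sum_{d\leq X^{3/4}}\min\Bigl(\frac Xd,\frac1{\|d\alpha\|}\Bigr)
 \ll X^{3/4}L^2.
\end{equation}

Next, $0\leq\lambda(n)\leq\log n$, and $\lambda(n)=0$ for $n\leq U$. By
Mellin inversion, $w(y)=\int_{\mathbb R}\omega(t)y^{it}\,dt$ for $y>0$,
with a fixed integrable function $\omega$. Thus
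\[
 S_2(\alpha)=\sum_K\int_{\mathbb R}\omega(t)X^{-it}
 \sum_{K/2<m\leq K}\ \sum_{n\leq2X/K}\mu(m)m^{it}\lambda(n)n^{it}e(mn\alpha)\,dt,
\]
where $K$ runs over the $O(L)$ numbers $2U,4U,8U,\ldots$ below $2X/U$.
After division by $L$, and an interchange of $m$ and $n$ if necessary, each
double sum has the form required in Proposition~\ref{prop:bilinear}, with
$N=\max(K,2X/K)$. These values of $N$ have sum $O(X/U)=O(X^{5/8})$, by two
geometric series.

Put $I=\int F^4=\int F^3|S|$. From \eqref{eq:S1} and
Proposition~\ref{prop:bilinear},
\[
 I\leq\int F^3|S_1|+\int F^3|S_2|
 \ll X^{3/4}L^2\int F^3+X^{5/8}LI^{3/4}+XL^2\bigl(\Delta(F)I\bigr)^{1/2}.
\]
Cauchy's inequality and \eqref{eq:basic} give $\int F^3\ll(XLI)^{1/2}$.
According to which of the three terms is largest, $I$ is therefore
$O(X^{5/2}L^5)$, $O(X^{5/2}L^4)$ or $O(X^2L^4\Delta(F))$.
\end{proof}

Since $H>P$ on $\mathfrak m(P)$, \eqref{eq:basic} gives
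$\Delta(F)\ll XL/P$. So, with no hypothesis on zeros,
\[
 \int_{\mathfrak m(P)}|S|^4\ll X^3P^{-1}L^5\qquad(X^{1/4}\leq P\leq X^{1/2}).
\]
It remains to use $(Q_\Theta)$ to bring $\Delta(F)$ below $X^{1/2}$.

\section{Proofs of the main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Replacing $\Theta$ by $\max(\Theta,3/4)$, we may assume that
$3/4\leq\Theta<11/12$ and $\kappa>\Theta-1/2\geq1/4$. Let $P=X^\kappa$ and
$F=|S|\mathbf1_{\mathfrak m(P)}$. By \eqref{eq:basic} and
Proposition~\ref{prop:fourth}, it is enough to prove that
$\Delta(F)\ll X^{1/2}$.

Partition $\mathfrak m(P)$ into the sets
\[
 \mathfrak C(q,B)=\{\alpha\in\mathfrak m(P):q(\alpha)=q,\ B/2<H(\alpha)\leq B\},
 \qquad B=2^{-j}X^{1/2},\quad j\geq0.
\]
Such a set is empty unless $B>P$ and $q\leq B$. Its points have the form
$\alpha=a/q+\xi$ with $(a,q)=1$ and $|\xi|\leq B/(qX)$, so its measure is
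at most $2B/X$. At these points, \eqref{eq:W} gives
\[
 \frac{|W(\xi)|}{\varphi(q)}\ll\frac{XL}{q(1+X|\xi|)}
 \leq\frac{XL}{H(\alpha)}\ll\frac{XL}B.
\]
Hence, by \eqref{eq:mean-one},
\begin{equation}\label{eq:cell}
 \int_{\mathfrak C(q,B)}\frac{|S|^2}H
 \ll\frac{XL^2}{B^2}+\frac{D(q,B)}B
 \ll X^{1-2\kappa}L^2+X^{2\Theta-1+\varepsilon}B^{(7-12\Theta)/5}.
\end{equation}
Here $1-2\kappa<1/2$. In the last term the exponent of $B$ is negative,
$B>X^{\Theta-1/2}$, and
\[
 2\Theta-1+\Bigl(\Theta-\frac12\Bigr)\frac{7-12\Theta}5
 =\frac12-\frac{(11-12\Theta)(1-\Theta)}5<\frac12.
\]
Thus \eqref{eq:cell} is $O(X^{1/2-c})$ for some $c=c(\Theta,\kappa)>0$.
There are $O(L)$ values of $B$, and an integer $n\leq4X$ has $O(X^{c/2})$
divisors $q$. Summing over these gives $\Delta(F)\ll X^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
Since $\Theta<11/12$, we can fix $\kappa$ with
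$\max(1/4,\Theta-1/2)<\kappa<5/12$. Put $P=X^\kappa$, and fix a weight $w$
as in Proposition~\ref{prop:major}.

Let $n\in[X/3,2X/3]$ be even and not a sum of two primes. Then
$\int S_w(\alpha)^2e(-n\alpha)\,d\alpha=0$. By
Proposition~\ref{prop:major}, the $n$th Fourier coefficient of
$S_w^2\mathbf1_{\mathfrak m(P)}$ has absolute value at least $X/13$. If
instead $n$ is not a difference of two primes, the same is true of
$|S_w|^2\mathbf1_{\mathfrak m(P)}$. In either problem, Bessel's inequality
and Theorem~\ref{thm:moment} bound the number of exceptional even integers
in $[X/3,2X/3]$ by
\[
 \frac{169}{X^2}\int_{\mathfrak m(P)}|S_w|^4\ll_\Theta X^{1/2}(\log X)^5.
\]
The choice $X=3x/2^{j+1}$ gives the interval $[x/2^{j+1},x/2^j]$. Sum over
those $j\geq0$ for which $X$ is large. Only $O_\Theta(1)$ integers are left
over, so $E_\pm(x)\ll_\Theta x^{1/2}(\log x)^5$.
\end{proof}

\end{document}
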